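\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathrm e}
\newcommand{\card}[1]{\lvert #1\rvert}

\title{A spectrum with $n$ lattice cosets forces tiling\\ exactly when $n\le5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fuglede proved that a set with a lattice spectrum tiles Euclidean space by translations. We determine the integers $n$ for which this remains true when the spectrum is a union of $n$ cosets of a lattice. It holds in every dimension for $n\le5$, with a translation set that depends only on the spectrum. For every $n\ge6$, including every prime $n\ge7$, it fails for a finite union of unit cubes in $\R^{n+1}$. In the opposite direction, we prove that every tile of an Abelian group whose cardinality is a product of two distinct primes is spectral.
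\end{abstract}

\section{Introduction}

Write $\ee(t)=e^{2\pi it}$, and let $\Omega\subset\R^d$ be measurable with $0<\card\Omega<\infty$. A \emph{spectrum} of $\Omega$ is a set $\Lambda\subset\R^d$ for which the functions $\ee(\lambda\cdot x)$, $\lambda\in\Lambda$, form an orthogonal basis of $L^2(\Omega)$. If one exists, $\Omega$ is \emph{spectral}. We say that $\Omega$ \emph{tiles} with a countable set $\mathcal T\subset\R^d$ if almost every point lies in exactly one of the sets $\Omega+t$, $t\in\mathcal T$. For finite subsets of an Abelian group, both notions are defined in the same way, using characters and counting measure.

Fuglede \cite{F74} conjectured that the spectral sets are the tiles. This is true for convex bodies \cite{LM22}. In general both implications fail in dimensions $d\ge3$ \cite{FMM06,KM06a,KM06b,T04}, and Zhang \cite{Z26} has recently disproved both in the plane.

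The original evidence for the conjecture was Fuglede's theorem that a set whose spectrum is a lattice tiles with the dual lattice. The next class to consider, studied by Pedersen \cite{P96} and by Lagarias and Wang \cite{LW97}, consists of the spectra that are unions of $n$ cosets of a lattice. For which $n$ does such a spectrum force tiling? On the line, Dutkay and Haussermann \cite{DH15} showed that it does for $n\le5$. In higher dimensions, Kolountzakis and Matolcsi \cite{KM06a} proved that spectral subsets of $\Z^d$ with at most five points tile. This covers a set $\Omega$ whose fibers over the lattice are all equal, but a general $\Omega$ has many different fibers, and they must be tiled simultaneously. On the negative side, Tao's examples \cite{T04} give $n=6$ and $n=12$, and his divisibility argument applies to $n=2p$ for every odd prime $p$; see \cite{AABF17}. That argument needs a Hadamard matrix whose entries are roots of unity of suitable orders.

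We answer the question for every $n$.

\begin{theorem}\label{main-thm}
Let $n$ be a positive integer.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $n\le5$ and $\Lambda\subset\R^d$ is a union of $n$ cosets of a lattice, then there is a subset $\mathcal T$ of the dual lattice such that every set with spectrum $\Lambda$ tiles with $\mathcal T$.
\item If $n\ge6$, there is a finite union of unit cubes in $\R^{n+1}$ that does not tile, although it has a spectrum consisting of $n$ cosets of a lattice.
\end{enumerate}
\end{theorem}

Lattices have full rank throughout. In part~(i), the set need not be bounded and the cosets need not be rational. In part~(ii), we do not claim that the dimension $n+1$ is the least possible.

Our second result concerns the other implication. Tiles of $\Z$ whose cardinality has at most two prime divisors are spectral \cite{CM99,L02}, and a recent preprint of Prajapati \cite{Pr26} removes the restriction on the cardinality. Some restriction is necessary in higher rank, since $\Z_{60}\times\Z_{12}$ contains a non-spectral tile with $60$ points \cite{Z26}. Zhou \cite{Zh25} proved that tiles of $\Z^d$ of prime cardinality are spectral. For the related problem of periodicity, Tan and Zhang \cite{TZ26} have treated tiles whose cardinality is nine or twice a prime.

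\begin{theorem}\label{thm:pq}
Let $p$ and $q$ be distinct primes. Every $pq$-point tile of an Abelian group is spectral. In particular, if $A\subset\Z^d$ has $pq$ points and $A+[0,1)^d$ tiles $\R^d$, then $A+[0,1)^d$ is spectral.
\end{theorem}

Theorem~\ref{main-thm} is reduced to a selection problem of Kochen--Specker type \cite{KS67}: can one mark some of the vectors in $\mathbb C^n$ with unimodular entries so that every complex Hadamard matrix has exactly one marked row? A marking produces a translation set. If there is none, stacking lifts of finitely many Hadamard matrices in layers produces a spectral set that cannot tile. We show that a marking exists exactly when $n\le5$.

Section~\ref{sec:pre} contains this reduction. Sections~\ref{sec:small} and~\ref{sec:large} prove the two parts of Theorem~\ref{main-thm}, and Section~\ref{sec:pq} proves Theorem~\ref{thm:pq}.

\section{Preliminaries}\label{sec:pre}

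Let $\T=\R/\Z$. Two points $x,y\in\T^n$ are \emph{orthogonal} if $\sum_j\ee(x_j-y_j)=0$. A \emph{Hadamard set} is a set of $n$ pairwise orthogonal points of $\T^n$. Thus $H$ is a Hadamard set exactly when $(\ee(h_j))_{h\in H,\,1\le j\le n}$ is a complex Hadamard matrix. Hadamard sets are preserved by translation, by negation, and by permutations of the coordinates.

A \emph{selector} for a subgroup $\Gamma\le\T^n$ is a set $C\subseteq\Gamma$ that meets every Hadamard set contained in $\Gamma$ in exactly one point. No measurability is required.

A linear change of variables turns any lattice into $\Z^d$. We therefore consider
\begin{equation}\label{eq:Lambda}
  \Lambda=\bigcup_{j=1}^n(\lambda_j+\Z^d),
  \qquad
  \theta:\Z^d\to\T^n,\quad\theta(k)=(\lambda_1\cdot k,\ldots,\lambda_n\cdot k),
\end{equation}
where the cosets are distinct. The \emph{fibers} of $\Omega$ are the sets
\[
  A_x=\{k\in\Z^d:x+k\in\Omega\},\qquad x\in[0,1)^d.
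\]
The following criterion is standard; compare \cite{LW97,P96}.

\begin{lemma}\label{lem:fibers}
The set $\Lambda$ is a spectrum of $\Omega$ if and only if, for almost every $x$, the map $\theta$ carries $A_x$ bijectively onto a Hadamard set.
\end{lemma}

\begin{proof}
The inner products of the exponentials are the Fourier coefficients of the integrable functions
\[
  x\longmapsto\sum_{k\in A_x}\ee\bigl((\lambda_i-\lambda_j)\cdot(x+k)\bigr)
\]
on $[0,1)^d$. Hence the exponentials are orthogonal if and only if, for almost every $x$, we have $\card{A_x}=\card\Omega$ and the matrix $M_x=(\ee(\lambda_j\cdot k))_{k\in A_x,\,1\le j\le n}$ has orthogonal columns. Assume this, so that $\card\Omega\ge n$.

Similarly, $f\in L^2(\Omega)$ is orthogonal to all the exponentials if and only if $(f(x+k))_{k\in A_x}$ is orthogonal to the columns of $M_x$ for almost every $x$. If $\card\Omega=n$, this forces $f=0$. If $\card\Omega>n$, choose a set of $x$ of positive measure on which $A_x$ is constant. A nonzero vector orthogonal to the columns of $M_x$ then defines a nonzero such $f$. Thus the system is complete exactly when $M_x$ is square almost everywhere.
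\end{proof}

We also need a slicing argument, which appears in \cite[Proposition~2.1]{Z26} for $d=2$.

\begin{lemma}\label{lem:slice}
If $F\subset\Z^d$ is finite and $F+[0,1)^d$ tiles $\R^d$, then $F$ tiles $\Z^d$.
\end{lemma}

\begin{proof}
For almost every $x$, each point of $x+\Z^d$ is covered exactly once. Every translate of $F+[0,1)^d$ meets $x+\Z^d$ in a translate of $F$.
\end{proof}

\subsection{Selectors and tilings}

\begin{proposition}\label{prop:selector-tiles}
Let $C$ be a selector for $\T^n$, and let $\Lambda$ and $\theta$ be as in \eqref{eq:Lambda}. Then every set with spectrum $\Lambda$ tiles with $\theta^{-1}(C)$.
\end{proposition}

\begin{proof}
For $m\in\Z^d$, the number of translates containing $x+m$ is the number of $k\in A_x$ with $\theta(m-k)\in C$. By Lemma~\ref{lem:fibers}, for almost every $x$ these points $\theta(m-k)$ are distinct and form a Hadamard set. Exactly one of them lies in $C$.
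\end{proof}

For the converse we stack sets that have a common spectrum but no common tiling complement. This technique goes back to \cite{FMM06,KM06b}, and a version for finite groups is \cite[Lemma~2.4]{Z26}. We need a version for infinite groups. The random choice of the layers is taken from Greenfeld and Tao \cite{GT24}.

\begin{proposition}\label{prop:layers}
Suppose that a subgroup $\Gamma\le\T^n$ generated by $d$ elements has no selector. Then some finite union of unit cubes in $\R^{d+1}$ does not tile, but has a spectrum consisting of $n$ cosets of a lattice.
\end{proposition}

\begin{proof}
By compactness of $\{0,1\}^\Gamma$, there are Hadamard sets $H_1,\ldots,H_r\subseteq\Gamma$ such that no set meets each of them exactly once. Choose a surjective homomorphism $\theta:\Z^d\to\Gamma$ and write $\theta(k)=(\lambda_j\cdot k)_j$. The $\lambda_j$ are distinct modulo $\Z^d$, because a Hadamard matrix has distinct columns.

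Choose $A_i\subset\Z^d$ mapping bijectively onto $H_i$, and fix $a\in A_1$. For each $g$ in a finite generating set of $\ker\theta$, add $(A_1\setminus\{a\})\cup\{a+g\}$ to the list. We obtain sets $A_1,\ldots,A_m$, each mapping bijectively onto a Hadamard set.

These sets have no common tiling complement $W$. Indeed, comparing the tilings by $A_1$ and by its modifications gives $W+\ker\theta=W$, and then $-\theta(W)$ meets every $H_i$ exactly once. By compactness again, there is an integer $R$ such that no $W\subseteq\Z^d$ satisfies
\begin{equation}\label{eq:local}
  \one_{A_i}*\one_W=1\quad\text{on }\{-R,\ldots,R\}^d\qquad(1\le i\le m).
\end{equation}

Next choose $P$ and a $P$-periodic map $\jmath:\Z\to\{1,\ldots,m\}$ such that
\begin{equation}\label{eq:pattern}
  \text{for all }i\text{ and all }s\in\Z,\text{ some }t\in\{0,\ldots,P-1\}\text{ has }\jmath(t)=\jmath(t+s)=i.
\end{equation}
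A uniformly random map on $\Z_P$ works with positive probability when $P$ is large. For each $s$ there are at least $P/3$ disjoint sets $\{t,t+s\}\subseteq\Z_P$, so the probability of failure is at most $mP(1-m^{-2})^{P/3}$.

Put $K=m(2R+1)^d$ and $\ell=(K+1)P$, and define
\[
  F=\bigcup_{t=0}^{\ell-1}A_{\jmath(t)}\times\{t\}\subset\Z^{d+1}.
\]
After the last coordinate is divided by $\ell$, every fiber of $F+[0,1)^{d+1}$ has the form $A_i\times\{0\}$. By Lemma~\ref{lem:fibers}, the rescaled set has the spectrum $\bigcup_j((\lambda_j,0)+\Z^{d+1})$. By Lemma~\ref{lem:slice}, it remains to show that $F$ does not tile $\Z^{d+1}$.

Suppose that $F$ tiles with $\mathcal T$, and let $Q_i=A_i\times\{0,\ldots,KP-1\}$. We claim that the translates of $Q_i$ by $\mathcal T$ are disjoint. Suppose that the translates by $(y,h)$ and $(y',h')$ meet, where $h\ge h'$. Then $h-h'<KP$, and $y+A_i$ meets $y'+A_i$. Apply \eqref{eq:pattern} with $s=h-h'$. Since $t+s<\ell$, the corresponding translates of $F$ meet at height $h+t$. Hence $(y,h)=(y',h')$.

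The set $\mathcal T$ has density $1/(n\ell)$, so the complement of $Q_i+\mathcal T$ has density $1/(K+1)$. Since $m(2R+1)^d<K+1$, there is a point $(y,s)$ such that $(y+\{-R,\ldots,R\}^d)\times\{s\}$ lies in $Q_i+\mathcal T$ for every $i$. Then
\[
  W=\{y'-y:(y',h)\in\mathcal T,\ 0\le s-h<KP\}
\]
satisfies \eqref{eq:local}, a contradiction.
\end{proof}

\section{Spectra with at most five cosets}\label{sec:small}

\begin{theorem}\label{thm:small}
The group $\T^n$ has a selector for every $n\le5$.
\end{theorem}

\begin{proof}
For $n=1$, take $C=\T$.

Let $n\in\{2,3,5\}$. Every complex Hadamard matrix of order $n$ is obtained from $(\ee(ij/n))_{i,j\in\Z_n}$ by permuting rows and columns and multiplying them by unimodular constants. This is elementary for $n=2,3$, and is a theorem of Haagerup \cite{H97} for $n=5$. As $x$ runs through a Hadamard set, $x_1-x_2$ therefore runs through a coset of $\frac1n\Z/\Z$. Hence $\{x:x_1-x_2\in[0,1/n)\}$ is a selector.

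Let $n=4$. It suffices to color $\T^4$ with four colors so that orthogonal points have different colors, since any color class is then a selector. For vectors of fourth roots of unity such a coloring is given in \cite{CMNSW07}. For $x\in\R^4$, put
\[
  L_1=x_1+x_2-x_3-x_4,\qquad L_2=x_1-x_2+x_3-x_4,\qquad L_3=x_1-x_2-x_3+x_4,
\]
and let $\kappa(x)$ be the class of $(\lfloor L_1\rfloor,\lfloor L_2\rfloor,\lfloor L_3\rfloor)$ in the four-element group $\Z_2^3/\langle(1,1,1)\rangle$. Adding $1$ to a coordinate of $x$ changes all three parities, so $\kappa$ is well defined on $\T^4$.

Four unimodular numbers with sum zero split into two antipodal pairs. Thus two orthogonal points have lifts whose difference $z$ satisfies one of
\[
  z_1-z_2=z_3-z_4=\tfrac12,\qquad z_1-z_3=z_2-z_4=\tfrac12,\qquad z_1-z_4=z_2-z_3=\tfrac12.
\]
In each case one of the forms $L_i$ equals $1$ at $z$ and another equals $0$. So one parity changes and another does not, and the colors differ.
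\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}\textnormal{(i)}]
Combine Theorem~\ref{thm:small} with Proposition~\ref{prop:selector-tiles}.
\end{proof}

\section{Spectra with six or more cosets}\label{sec:large}

\begin{theorem}\label{thm:large}
For every $n\ge6$, some subgroup of $\T^n$ generated by $n$ elements has no selector.
\end{theorem}

We denote the standard basis vectors by $\varepsilon_1,\ldots,\varepsilon_n$, and their sum by $\one$.

\subsection{Odd composite orders and order eight}

We treat two cases together.
\begin{itemize}
\item If $n$ is odd and composite, write $n=pm$ with $p$ prime, and put $N=n$ and $k=p$.
\item If $n=8$, put $p=2$, $m=4$ and $N=k=4$.
\end{itemize}
Let $\Gamma=(\frac1N\Z/\Z)^n$. Its characters are $x\mapsto\ee(c\cdot x)$, $c\in\Z_N^n$.

\begin{lemma}\label{lem:characters}
Let $c\in\Z_N^n$ satisfy $\sum_{h\in H}\ee(c\cdot h)=0$ for every Hadamard set $H\subseteq\Gamma$. Then
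\[
  c=c_0\one+t(\varepsilon_a-\varepsilon_b),
\]
where $a\ne b$, the residue $t$ is coprime to $k$, and $k\mid4c_0$.
\end{lemma}

\begin{proof}
Partition the coordinates into blocks $B_\alpha$, $\alpha\in\Z_p$, of size $m$. Let $\alpha(j)$ be the label of the block containing $j$, and let $\beta$ map each block bijectively onto $\Z_m$. For arbitrary $\varphi_{l,\alpha}\in\frac1N\Z/\Z$, the points
\[
  h^{i,l}=\Bigl(\frac{i\alpha(j)}p+\frac{l\beta(j)}m+\varphi_{l,\alpha(j)}\Bigr)_{j=1}^n,
  \qquad i\in\Z_p,\quad l\in\Z_m,
\]
form a Hadamard set; this is the construction of Di\c t\u a \cite{D04}. Indeed, points with different $l$ are orthogonal on each block, and points with the same $l$ are orthogonal by summation over $\alpha$.

Put $S_\alpha=\sum_{j\in B_\alpha}c_j$. The hypothesis gives
\[
  \sum_{i\in\Z_p}\ee\Bigl(\frac ip\sum_\alpha\alpha S_\alpha\Bigr)\cdot
  \sum_{l\in\Z_m}\ee\Bigl(\frac lm\sum_j\beta(j)c_j+\sum_\alpha\varphi_{l,\alpha}S_\alpha\Bigr)=0.
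\]
Increasing $\varphi_{0,\alpha}$ by $1/N$ multiplies one term of the second factor by $\ee(S_\alpha/N)$. Therefore, for every labeled partition,
\begin{equation}\label{eq:blocks}
  \sum_\alpha\alpha S_\alpha\equiv0\pmod p
  \quad\Longrightarrow\quad
  \text{all }S_\alpha=0\text{ in }\Z_N
  \ \text{ and }\ \sum_j\beta(j)c_j\not\equiv0\pmod m.
\end{equation}

\emph{The odd case.} We first find a partition satisfying the left side of \eqref{eq:blocks}. If $c$ is constant modulo $p$, any partition does. Otherwise some set $X$ of $p$ coordinates has $\sum_{j\in X}c_j\not\equiv0\pmod p$. Take a partition in which every block meets $X$ once. Adding $s$ to the labels of the coordinates in $X$ changes $\sum\alpha S_\alpha$ by $s\sum_{j\in X}c_j$, so a suitable $s$ works.

Fix such a partition. All its block sums vanish. Since $m$ is odd, the last condition in \eqref{eq:blocks} shows that $c$ is nonconstant on some block $B$. We now move coordinates between blocks, using two consequences of \eqref{eq:blocks}.

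First, unequal entries in different blocks are incongruent modulo $p$. Otherwise exchanging them would produce nonzero block sums that are divisible by $p$. Second, a rearrangement within three blocks cannot produce sums $d_1,d_2,d_3$ that are all nonzero modulo $p$. Otherwise, as $d_1+d_2+d_3=0$, the labels $0,d_3,-d_2$ would be distinct, and assigning them to these blocks would make $\sum\alpha S_\alpha$ vanish modulo $p$. Applying these facts to a cyclic exchange and to a double exchange gives the following.
\begin{enumerate}[label=(\alph*)]
\item Three entries from three different blocks cannot be pairwise unequal.
\item Let $x,x'$ be entries at two positions of one block, and let $y,y'$ be entries in a second and a third block. If $x\ne y$ and $x'\ne y'$, then $(x-y)+(x'-y')\equiv0\pmod p$. In particular, since $p$ is odd, $x=x'\ne y=y'$ is impossible.
\end{enumerate}

Suppose that two blocks $B',B''$ other than $B$ contain entries $x$ and $y\ne x$, respectively. By (a), the values of $c$ on $B$ are exactly $x$ and $y$. By (a) again, no other value occurs on $B'$ or $B''$. Since $m\ge3$, we may assume by symmetry that $x$ occurs twice in $B$. If $y$ occurs in $B'$, this contradicts (b). If not, then $x$ occurs twice in $B'$ while $y$ occurs in $B$ and in $B''$, which also contradicts (b).

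Thus $c$ has a constant value $c_0$ outside $B$. From $mc_0=0$ we get $p\mid c_0$. The differences $c_j-c_0$, $j\in B$, sum to zero and are not all zero. The nonzero ones are nonzero modulo $p$, and by (b) any two of them are opposite modulo $p$. Hence there are exactly two, as required.

\emph{The case $n=8$.} The vector $c$ is not constant. Indeed, for constant $c$ every term of the character sum equals $1$ on the Hadamard set given by the character table of $\Z_2^3$.

By \eqref{eq:blocks}, if four entries have an even sum, then their sum and the sum of the other four both vanish in $\Z_4$. Some four entries have equal parity, so $\sum_jc_j=0$ and the number $w$ of odd entries is even. Two entries of the same parity can be placed in different blocks with even sums, unless they are the only two entries of that parity. Exchanging them then shows that they are equal.

This excludes $w=0$ and $w=8$. It also excludes $w=4$, because two equal odd entries and two equal even entries have sum $2$ in $\Z_4$. So six entries have a common value $c_0$, and the other two have the opposite parity. Since $\sum_jc_j=0$, these two are $c_0\pm t$ with $t$ odd.
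\end{proof}

\begin{proposition}\label{prop:composite}
The group $\Gamma$ has no selector.
\end{proposition}

\begin{proof}
Let $f$ be the indicator function of a selector. Then $\sum_{h\in H}f(x+h)=1$ for all $x\in\Gamma$ and all Hadamard sets $H\subseteq\Gamma$. So $f$ has mean $1/n$, and Lemma~\ref{lem:characters} applies to each nonzero frequency in its Fourier expansion. Grouping these frequencies by the pair $\{a,b\}$, write
\[
  f=\frac1n+\sum_{\{a,b\}}g_{ab}.
\]
Let $z\in\Z^n$ have coordinate sum divisible by $4$. A frequency $c$ of $g_{ab}$ satisfies $\ee(c\cdot z/k)=\ee(t(z_a-z_b)/k)$ with $t$ coprime to $k$. Consequently
\[
  \frac1n+\sum_{\{a,b\}:\,z_a\equiv z_b\ (\mathrm{mod}\ k)}g_{ab}(x)
  =\frac1k\sum_{s=0}^{k-1}f\Bigl(x+\frac{sz}k\Bigr)\in\frac1k\Z.
\]
Apply this to $z=2\varepsilon_a+2\varepsilon_b$ and to $z=\varepsilon_a-\varepsilon_b$. Since $k\ge3$, the two left sides differ by the single term $g_{ab}(x)$. Hence every $g_{ab}$ takes values in $\frac1k\Z$. As $f$ is integer-valued, it follows that $1/n\in\frac1k\Z$. This is false because $n>k$.
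\end{proof}

\subsection{Prime orders}

Let $p\ge7$ be prime and let $\chi$ be the Legendre symbol modulo $p$. We use circulant Hadamard matrices of Paley type; see \cite{HJ90,MW92}. Define $w_i\in\Z^p$, for $i\in\Z_p$, by
\[
  w_i(j)=
  \begin{cases}
    \one_{\{\chi(j-i)=1\}},&p\equiv3\pmod4,\\
    \chi(j-i),&p\equiv1\pmod4.
  \end{cases}
\]
The identity $\sum_j\chi(j)\chi(j-s)=-1$, valid for $s\ne0$, shows that every difference $w_i-w_{i'}$ with $i\ne i'$ is a permutation of one vector $v$, described as follows.
\begin{itemize}
\item If $p\equiv3\pmod4$, then $v$ consists of $r=(p+1)/4$ pairs $(1,-1)$ and $(p-1)/2$ zeros.
\item If $p\equiv1\pmod4$, then $v$ consists of $r=(p-1)/4$ pairs $(2,-2)$, one \emph{extra} pair $(1,-1)$, and $(p-3)/2$ zeros.
\end{itemize}
Choose $\gamma\in\R$ with $\cos2\pi\gamma=-(p-1)/(p+1)$ in the first case and $\cos2\pi\gamma=1/(1+\sqrt p)$ in the second. Then $\sum_j\ee(\gamma v_j)=0$. Hence $\{\gamma\,\sigma w_i:i\in\Z_p\}$ is a Hadamard set for every permutation $\sigma$ of the coordinates.

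\begin{lemma}\label{lem:permutation}
For every $c\in\Z_p^p$ there is a permutation $\sigma$ with $c\cdot\sigma v=0$ in $\Z_p$.
\end{lemma}

\begin{proof}
We assign the nonzero entries of $v$ to coordinates in groups, each of which contributes zero to the scalar product. The first group contains the extra pair, if there is one, and leaves an even number of the $r$ ordinary pairs.

If $c$ has two disjoint pairs of equal entries, use one of them for the extra pair, if needed, and the other for one ordinary pair when $r$ is odd. Otherwise $c$ omits at most two residues. Since $\sum_jv_j=0$, we may apply an affine bijection of $\Z_p$ to the entries of $c$ and assume that $c$ takes all the values $0,1,\ldots,p-3$. The first group is then read off from
\[
\begin{array}{ll}
  (0+4+5)-(1+2+6)=0,&p\equiv3\pmod4,\ r\text{ odd, so }p\ge11,\\
  (2-0)+2(3-4)=0,&p\equiv1\pmod4,\ r\text{ odd, so }p\ge13,\\
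  (2-0)+2(3+4-1-7)=0,&p\equiv1\pmod4,\ r\text{ even, so }p\ge17.
\end{array}
\]
In the remaining case the first group is empty.

We place the other ordinary pairs two at a time. For this we need four unused coordinates $a,a',b,b'$ with $c_a+c_{a'}=c_b+c_{b'}$. Before each such step the number $s$ of unused coordinates exceeds the number of zeros of $v$ by at least four. Thus $s=7$ if $p=7$, and $s\ge(p+5)/2$ in general, so $\binom{s-2}2>p$. If the unused entries contain two disjoint pairs of equal entries, these supply the four coordinates. Otherwise they contain at least $s-2$ distinct values. Two different pairs of these values have the same sum, and such pairs are disjoint.
\end{proof}

The periodicity step in the next proof is due to Szegedy \cite{S98}.

\begin{proposition}\label{prop:prime}
The image of $\gamma\Z^p$ in $\T^p$ has no selector.
\end{proposition}

\begin{proof}
Suppose that $C$ is a selector, and put $f(x)=\one_C(\gamma x)$ for $x\in\Z^p$. Then
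\begin{equation}\label{eq:prime-tiling}
  \sum_{i\in\Z_p}f(x+\sigma w_i)=1
\end{equation}
for all $x$ and $\sigma$. Apply the operator on the left $p$ times and reduce modulo $p$. This shows that $\sum_if(x+p\,\sigma w_i)$ is divisible by $p$. Its $p$ terms, each $0$ or $1$, are therefore equal. So every vector $p\,\sigma v$ is a period of $f$.

The vector $v$ has an entry $1$ and an entry $0$, so its permutations generate the lattice $L=\{x\in\Z^p:\sum_jx_j=0\}$. Thus $f$ defines a function on $L/pL$. It is nonconstant, by \eqref{eq:prime-tiling} with $x=-\sigma w_0$. Let $\ee(c\cdot x/p)$, with $c\in\Z_p^p$, be a nontrivial character in its Fourier expansion. Then \eqref{eq:prime-tiling} gives
\[
  \sum_{i\in\Z_p}\ee\bigl(c\cdot\sigma(w_i-w_0)/p\bigr)=0
\]
for every $\sigma$. A sum of $p$ roots of unity of order dividing $p$ vanishes only when its terms are distinct. Hence $c\cdot\sigma v\ne0$ for every $\sigma$, contrary to Lemma~\ref{lem:permutation}.
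\end{proof}

\subsection{Even orders and passage to Euclidean space}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Propositions~\ref{prop:composite} and~\ref{prop:prime} cover $n=8$ and all odd $n\ge7$.

For $n=2p$ with $p$ an odd prime we use Tao's argument \cite{T04}. Butson \cite{B62} constructed a Hadamard matrix of order $2p$ whose entries are $p$th roots of unity. It gives a Hadamard set $H$ in $\Gamma=(\frac1p\Z/\Z)^{2p}$. A selector $C$ would meet each translate of $H$ once, so that $2p\card C=p^{2p}$. This is impossible.

Every other even $n\ge6$ is $rm$ with $r\ge2$, where $m=8$ or $m$ is twice an odd prime. Let $\Gamma\le\T^m$ be the subgroup already found, and define
\[
  \iota:\Z_r\times\Gamma\to\T^n,\qquad
  \iota(i,y)=\bigl(i\alpha/r+y_j\bigr)_{\alpha\in\Z_r,\,1\le j\le m}.
\]
Its image is generated by $m+1\le n$ elements. If $H\subseteq\Gamma$ is a Hadamard set, then $\iota$ maps $\Z_r\times H$ bijectively onto a Hadamard set. A selector $C$ for the image would therefore give the selector $\{y:\iota(i,y)\in C\text{ for some }i\}$ for $\Gamma$.
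\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}\textnormal{(ii)}]
Combine Theorem~\ref{thm:large} with Proposition~\ref{prop:layers}.
\end{proof}

\section{Tiles with $pq$ points}\label{sec:pq}

Let $A$ tile an Abelian group $G$, where $\card A=n=pq$. We may assume that $0\in A$. We may also assume that $A$ generates $G$, because a tiling restricts to the subgroup generated by $A$ and characters extend from that subgroup.

As in \cite{B20}, we pass to a measure-preserving system. The tiling complements of $A$ form a nonempty compact subset $X$ of $\{0,1\}^G$, and $X$ carries a translation-invariant probability measure $\mu$. Let $T=\{x\in X:0\in x\}$. We write the action additively, with the convention that $x+g\in T$ exactly when $g\in x$. For $r\ge1$, put
\[
  A_rf(x)=\sum_{a\in A}f(x-ra).
\]
Then $A_1\one_T=1$ and $\mu(T)=1/n$. Let
\[
  \mathcal U=\{q,2q,\ldots,(p-1)q\},\qquad
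  \mathcal V=\{p,2p,\ldots,(q-1)p\}.
\]

\subsection{Rectangles}

The next proof begins with Tijdeman's dilation argument \cite{Ti95}, in the form given in \cite{CM99}. A related use of zero-one matrices, for cyclic groups, appears in \cite{Pr26}.

\begin{lemma}\label{lem:rectangle}
Let $u\in\mathcal U$ and $v\in\mathcal V$. For almost every $x$, the set
\[
  M=\{(a,b)\in A\times A:x-ua-vb\in T\}
\]
is a product $C\times R$ with $\card C=q$, $\card R=p$ and $\card{C\cap R}=1$.
\end{lemma}

\begin{proof}
For a prime $\ell$ we have $A_{r\ell}\equiv A_r^\ell\pmod\ell$. If $A_r\one_T=1$ and $\ell\nmid n$, then $A_{r\ell}\one_T\equiv n^{\ell-1}\equiv1\pmod\ell$. This function is nonnegative with mean $1$, so it equals $1$ almost everywhere. Thus $A_r\one_T=1$ almost everywhere whenever $r$ is coprime to $n$.

Write $u=q^sr$ with $s\ge1$ and $r$ coprime to $n$. Then $A_u\one_T\equiv A_r^{q^s}\one_T\equiv0\pmod q$. Likewise $A_v\one_T\equiv0\pmod p$. So, for each $b$, the number of $a$ with $(a,b)\in M$ is divisible by $q$. For each $a$, the number of such $b$ is divisible by $p$.

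Since $u+v$ is coprime to $n$, the set $M$ has exactly one point on the diagonal, and in particular it is nonempty. Its first projection therefore has at least $q$ elements, and each of them has at least $p$ preimages. Hence $\card M\ge n$. The mean of $\card M$ is $n^2\mu(T)=n$, so $\card M=n$ almost everywhere. The first projection then has exactly $q$ elements, and symmetrically the second has exactly $p$. Thus $M$ is their product.
\end{proof}

We discard an invariant null set so that the lemma holds everywhere.

\begin{lemma}\label{lem:families}
There are a set $S\subseteq T$ of positive measure, a family $\mathcal C$ of $q$-point subsets of $A$, and a family $\mathcal R$ of $p$-point subsets of $A$ with the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\card{C\cap R}=1$ for all $C\in\mathcal C$ and $R\in\mathcal R$.
\item For all $x$, $u\in\mathcal U$ and $v\in\mathcal V$, the set $\{a:x-ua\in S\}$ is empty or belongs to $\mathcal C$, and the set $\{b:x-vb\in S\}$ is empty or belongs to $\mathcal R$.
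\end{enumerate}
\end{lemma}

\begin{proof}
For $a,a'\in A$, call $u(a'-a)$ a \emph{horizontal step} if $u\in\mathcal U$, and call $v(a'-a)$ a \emph{vertical step} if $v\in\mathcal V$. For $z\in T$, put
\begin{align*}
  \mathcal C(z)&=\bigl\{\{a:z+u(a'-a)\in T\}:u\in\mathcal U,\ a'\in A\bigr\},\\
  \mathcal R(z)&=\bigl\{\{b:z+v(b'-b)\in T\}:v\in\mathcal V,\ b'\in A\bigr\}.
\end{align*}
Apply Lemma~\ref{lem:rectangle} at $x=z+ua'+vb'$. It shows that the members of $\mathcal C(z)$ have $q$ points, the members of $\mathcal R(z)$ have $p$ points, and each member of one family meets each member of the other exactly once. It also shows that, for a horizontal step $h$ and a vertical step $w$,
\begin{equation}\label{eq:corner}
  z,\ z+h,\ z+w\in T\quad\Longrightarrow\quad z+h+w\in T.
\end{equation}

Join two points of $T$ when they differ by a step. Both sets of steps are symmetric. By \eqref{eq:corner}, the family $\mathcal C(z)$ is unchanged along vertical edges, and $\mathcal R(z)$ is unchanged along horizontal edges. Also by \eqref{eq:corner}, any path can be reordered so that its vertical steps come first. Hence, if $z$ and $z'$ lie in one component, some $z''\in T$ has $\mathcal C(z'')=\mathcal C(z)$ and $\mathcal R(z'')=\mathcal R(z')$.

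It follows that the unions of the families $\mathcal C(z)$ and of the families $\mathcal R(z)$ over a component satisfy (i). This pair of unions depends measurably on the point and takes finitely many values. Let $(\mathcal C,\mathcal R)$ be a value whose preimage $S$ has positive measure. Since $S$ is a union of components, (ii) holds.
\end{proof}

\subsection{Construction of the spectrum}

\begin{proof}[Proof of Theorem~\ref{thm:pq}]
Let $V,W\subseteq\mathbb C^A$ be spanned by the indicator functions of the members of $\mathcal C$ and of $\mathcal R$, respectively. Both spaces are closed under complex conjugation. By Lemma~\ref{lem:families}(i) and bilinearity,
\begin{equation}\label{eq:independent}
  \sum_{a\in A}y_ay'_a=\frac1n\Bigl(\sum_{a\in A}y_a\Bigr)\Bigl(\sum_{a\in A}y'_a\Bigr)
  \qquad(y\in V,\ y'\in W).
\end{equation}

If $\rho\in\R^A$ is orthogonal to $V$, then $\sum_a\rho_a\one_S(x-ua)=0$ for $u\in\mathcal U$, by Lemma~\ref{lem:families}(ii). Hence the spectral measure of $\one_S$ for the action of $G$ on $L^2(\mu)$ is carried by
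\[
  Z_1=\{\xi\in\widehat G:(\xi(a)^u)_{a\in A}\in V\text{ for all }u\in\mathcal U\}.
\]
Put $g=\frac1pA_p\one_T$. By Lemma~\ref{lem:rectangle} with $v=p$, the function $g$ takes the values $0$ and $1$, and $A_ug=q$ for all $u\in\mathcal U$. Thus $A_u(g-1/p)=0$, and the spectral measure of $g-1/p$ is carried by
\[
  Z_2=\Bigl\{\xi\in\widehat G:\sum_{a\in A}\xi(a)^u=0\text{ for all }u\in\mathcal U\Bigr\}.
\]
Since $0\in A$, we have $g=1$ on $T$, and therefore
\[
  \langle\one_S,\,g-1/p\rangle=(1-1/p)\mu(S)>0.
\]
Functions with mutually singular spectral measures are orthogonal, so there is a character $\xi\in Z_1\cap Z_2$. Exchanging $p$ and $q$ gives a character $\eta$ such that, for every $v\in\mathcal V$, the vector $(\eta(a)^v)_{a\in A}$ lies in $W$ and has sum zero.

Let $\card i<p$ and $\card j<q$, with $(i,j)\ne(0,0)$. Then
\[
  \sum_{a\in A}\xi(a)^{iq}\eta(a)^{jp}=0.
\]
This is immediate if $i$ or $j$ is zero, and otherwise it follows from \eqref{eq:independent}. The $pq$ characters $\xi^{iq}\eta^{jp}$, with $0\le i<p$ and $0\le j<q$, are thus pairwise orthogonal on $A$ and form a spectrum.

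The statement about $A+[0,1)^d$ now follows from Lemmas~\ref{lem:slice} and~\ref{lem:fibers}.
\end{proof}

\end{document}
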